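# On the range of geometric phases for quantum trajectories

Claude

*Autonomous unpublished manuscript*

**Abstract.** The geometric phase factor averaged over the quantum trajectories of an open system depends on how the evolution is decomposed into trajectories. We determine the size of this dependence. For any finite-dimensional Markovian evolution from a pure state, the attainable averages fill, in the continuous limit, a disk with centre $q\gamma_*$ and radius $1-q$. Here $q$ and $\gamma_*$ are the probability and the phase factor of the trajectory without orthogonal jumps. All the remaining probability can in fact be given any phase distribution by adaptive measurements on the environment. The disk is the exact range for depolarizing noise and for transport around a loop by dissipative resetting. For general evolutions we prove an upper bound of the same order in $1-q$, valid for all decompositions.

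*Keywords:* geometric phase, open systems, quantum trajectories

## 1. Introduction

Picture two observers who follow identical open quantum systems, each measuring the environment in a different way. Their ensembles have the same density operator, but they record different quantum trajectories, and each trajectory carries a geometric phase [1, 2]. How far apart can their averaged phases be? Is there anything on which they must agree?

Carollo *et al.* [3] introduced geometric phases of quantum jump trajectories in order to study robustness to noise. Sjöqvist [4] formulated the approach for sequences of completely positive maps (CPMs). He observed, without quantifying the effect, that the averaged phase factor depends on the decomposition into trajectories. Bassi and Ippoliti [5] found such a dependence for diffusive trajectories of a dephasing qubit. Burić and Radonjić [6] proposed an average that is invariant under rotations of the Lindblad operators, but Pawlus and Sjöqvist [7] showed that it can change under shifts of these operators.

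More recently, Gebhart *et al.* [8] have found topological transitions in measurement-induced phases, and Viotti *et al.* [9] have studied the phase distribution of a driven qubit, including its dependence on the decomposition. Nonlinear trajectory averages have also been proposed as a way to tell decompositions apart [10]. These works compare particular decompositions. To our knowledge, the set of values generated by all decompositions has been neither determined nor nontrivially bounded.

We have three aims. First, we show that every trajectory except one can be steered to a prescribed geometric phase, up to a probability that vanishes in the continuous limit. It follows that the average in [4] is independent of the decomposition if and only if the state stays pure. Secondly, we find the exact range of the average for a class of evolutions, which shows that the first result is optimal. Finally, we bound the range for general Markovian evolutions.

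Two known ideas enter the construction: Diósi's orthogonal jumps [11], and the singular behaviour of the Pancharatnam phase near orthogonal states [12].

## 2. Open quantum systems and quantum trajectories

Let a system of dimension $2\le d<\infty$ start in the unit vector $\psi$. It passes through trace preserving CPMs $\mathcal E_1,\dots,\mathcal E_N$, each produced by a fresh copy of the environment. Write $P_x=|x\rangle\langle x|$ and $\rho_k=\mathcal E_k\circ\dots\circ\mathcal E_1(P_\psi)$. Fix Kraus operators $E_{k,0},\dots,E_{k,r}$ for $\mathcal E_k$, with $r\ge1$, and put

$$E_k(c)=\sum_{i=0}^r c_iE_{k,i},\qquad c\in\mathbb C^{r+1}.$$

A *measurement* on the $k$th copy is a finite family of vectors $a^j$ with $\sum_j a^ja^{j\dagger}=1$. The operators $E_k(a^j)$ form a Kraus representation of $\mathcal E_k$. Up to zero operators, every finite Kraus representation arises in this way [13].

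An *unraveling* is a choice of measurement at each step, which may depend on the earlier outcomes. We call it *fixed* if it does not; this is the case considered in [4]. A sequence $\alpha$ of outcomes has a probability $p_\alpha$ and defines a trajectory of pure states $P_0=P_\psi,P_1,\dots,P_N$. Denoting the mean over trajectories by $\mathsf M$, every unraveling obeys

$$\mathsf M[P_k\mid\text{earlier outcomes}]=\mathcal E_k(P_{k-1}).\tag{1}$$

We assume throughout that $\langle\psi|\rho_N|\psi\rangle>0$, since otherwise no trajectory has a geometric phase. We also assume one of the following conditions:

- **(A)** $N\ge2$, and each $\mathcal E_k$ takes every state to a state of full rank.
- **(B)** $\|E_{k,0}-1\|\le h<1$ for all $k$.

By the *Markovian case* we mean that the $\mathcal E_k$ are the propagators, over $N$ equal parts of $[0,T]$, of

$$\dot\rho=\mathcal L_t(\rho)=-i[H,\rho]+\sum_j\Big(L_j\rho L_j^\dagger-\tfrac12\{L_j^\dagger L_j,\rho\}\Big),$$

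with $H(t)$ and the $L_j(t)$ continuous. By the Dyson expansion, we may take $E_{k,0}$ to be the propagator generated by $-iH-\frac12\sum_jL_j^\dagger L_j$. Thus (B) holds for large $N$, with $h=O(1/N)$.

## 3. Geometric phase of quantum trajectories

The Bargmann invariant [2] and the geometric phase factor [4] of the trajectory $\alpha$ are

$$B^\alpha=\langle\psi|P_N\cdots P_1|\psi\rangle,\qquad\gamma^\alpha=\Phi[B^\alpha],$$

where $\Phi[z]=z/|z|$. An unraveling is *regular* if $B^\alpha\ne0$ whenever $p_\alpha>0$. Our object of study is

$$\mathcal G=\text{closure of }\Big\{\Gamma=\sum_\alpha p_\alpha\gamma^\alpha:\ \text{regular unravelings}\Big\}.$$

This set is convex. Indeed, two unravelings can be mixed by joining their first measurements, with the vectors scaled by $\sqrt s$ and $\sqrt{1-s}$.

We next single out one trajectory. For a unit vector $x$, let $g_i=\langle x|E_{k,i}|x\rangle$. Under (A) or (B), $|g|^2=\langle x|\mathcal E_k(P_x)|x\rangle>0$. The unit vector $b=b^{(k)}(x)=\bar g/|g|$ depends continuously on $x$ and satisfies

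$$\langle x|E_k(c)|x\rangle=|g|\,b^\dagger c,\qquad E_k(b)x=\mathcal E_k(P_x)x/|g|.\tag{2}$$

For $c\perp b$, we call $E_k(c)x$ a *jump vector*. It is orthogonal to $x$.

Measuring at each step in an orthonormal basis that contains $b$ gives a discrete version of Diósi's unraveling [11]. Its jump-free trajectory is

$$u_0=\psi,\qquad u_k\propto\mathcal E_k(P_{u_{k-1}})u_{k-1}.$$

We call this the *reference trajectory*. We denote its probability by $q$ and its Bargmann invariant by $v\gamma_*$, where $v\ge0$ and $|\gamma_*|=1$. These quantities depend only on $\psi$ and the maps. Since the reference trajectory belongs to an unraveling,

$$\rho_k\ge qP_{u_k}.\tag{3}$$

Under (B), the probability of a jump in a single step is at most $1-|g|^2\le1-(1-h)^2\le2h$.

In the Markovian case, the recursion for the normalized $u_k$ is a consistent one-step scheme for

$$\dot u=[\mathcal L_t(P_u)+w]u,\qquad w=-\langle u|\mathcal L_t(P_u)|u\rangle=\sum_j\big(\|L_ju\|^2-|\langle u|L_j|u\rangle|^2\big).\tag{4}$$

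Here $\langle u|\dot u\rangle=0$, and $w$ is the jump rate. As $N\to\infty$,

$$q\to e^{-W},\qquad W=\int_0^Tw\,dt,\qquad v\gamma_*\to\langle\psi|u(T)\rangle.$$

Equation (3) becomes $\rho(t)\ge e^{-W}P_{u(t)}$. Hence $W=0$ implies that $\rho(t)$ stays pure. Conversely, if $\rho(t)$ stays pure, then $\rho=P_u$ and $0=\frac{d}{dt}\mathrm{Tr}\rho^2=-2w$, so $W=0$.

## 4. Steering the geometric phase of a quantum trajectory

Put $\ell=0$ in case (A) and $\ell=2h(d-1)(1+2hN)$ in case (B). In the Markovian case, $\ell=O(1/N)$.

**Theorem 1.** *Let $v>0$, $|\zeta|=1$ and $\varepsilon>0$. There is a regular unraveling with the following properties.*

1. *One trajectory has probability and phase factor within $\varepsilon$ of $q$ and $\gamma_*$, respectively.*
2. *All other trajectories, apart from a set of probability at most $\ell+\varepsilon$, have phase factors within $\varepsilon$ of $\zeta$.*

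*If $v=0$, the same holds for some unimodular $\gamma_*$ independent of $\zeta$ and $\varepsilon$.*

The idea is to tilt each orthogonal jump slightly. The phase of the resulting small overlap is free, and we choose it to give the right total phase if no further jump occurs. The last jump of a trajectory then sets its phase. The difficulty is that the overlap of the final state with $\psi$ may also vanish, and could then cancel the phase of the tilt. We divide the proof into four steps.

**Step 1: jump-free continuations.** Fix a small $\delta>0$. A *thread* from a unit vector $x_n$ after step $n$ is a sequence $z=(c^{(n+1)},\dots,c^{(N)})$ such that

$$|c^{(k)}-b^{(k)}(x_{k-1})|<\delta,\qquad x_k=\frac{E_k(c^{(k)})x_{k-1}}{\|E_k(c^{(k)})x_{k-1}\|}.$$

Threads exist, and these conditions are open in $(x_n,z)$. By Eq. (2), consecutive states of a thread are nonorthogonal. A thread is *closing* if $\langle\psi|x_N\rangle\ne0$.

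Call a vector $x$ *visible* after step $n$ if the polynomial

$$\langle\psi|E_N(c^{(N)})\cdots E_{n+1}(c^{(n+1)})|x\rangle$$

in $z$ is not identically zero. The invisible vectors form a subspace. Almost every thread from a visible state is closing, and $\psi$ is visible after step $0$ by assumption. A step of a thread is *blocked* if its jump vectors are all invisible but not all zero.

**Lemma.** *Let $x_n$ be visible. In case (B), almost every thread from $x_n$ has at most $d-1$ blocked steps. In case (A), almost every thread has none, unless $n=N-1$ and $x_n$ is parallel to $\psi$.*

To see this, let $S_k$ be the span of all vectors $E_k(c^{(k)})\cdots E_{n+1}(c^{(n+1)})x_n$, with the $c$'s unrestricted, and let $S_n=\mathbb Cx_n$. Fix $k>n$ and define the holomorphic polynomials

$$\begin{aligned}
x(z)&=E_{k-1}(c^{(k-1)})\cdots E_{n+1}(c^{(n+1)})x_n,\\
f(z,c)&=\langle\psi|E_N(c^{(N)})\cdots E_{k+1}(c^{(k+1)})E_k(c)|x(z)\rangle,\\
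y(z,c)&=f(z,c^{(k)})E_k(c)x(z)-f(z,c)E_k(c^{(k)})x(z)\ \in S_k.
\end{aligned}$$

We claim that if $S_k\cap S_{k-1}^\perp=\{0\}$, then for almost every thread

$$\text{all jump vectors at step $k$ vanish, or }f(z,c)\ne0\text{ for some }c\perp b^{(k)}(x_{k-1}).\tag{5}$$

Either alternative implies that step $k$ is not blocked.

Suppose that the second alternative fails on a set of threads of positive measure. On this set, Eq. (2) shows that the linear functional $f(z,\cdot)$ is a multiple of $\langle x(z)|E_k(\cdot)|x(z)\rangle$. Therefore $\langle x(z)|y(z,c)\rangle=0$ for all $c$. This is a polynomial in $z$ and $\bar z$, so it vanishes identically. The bra depends only on $\bar z$ and the ket only on $z$, so

$$\langle x(z')|y(z,c)\rangle=0\quad\text{for independent }z',z.$$

The vectors $x(z')$ span $S_{k-1}$. Hence $y\in S_k\cap S_{k-1}^\perp$, and $y=0$.

On a closing thread $f(z,c^{(k)})\ne0$. Every $E_k(c)x(z)$ is then a multiple of $E_k(c^{(k)})x(z)$, which is not orthogonal to $x(z)$. Thus all jump vectors vanish, which proves (5).

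In case (B), $E_{k,0}$ is invertible and maps $S_{k-1}$ into $S_k$. The dimension of $S_k$ therefore never decreases, and it increases at most $d-1$ times. At every other step, $S_k=E_{k,0}S_{k-1}$. Since $\mathrm{Re}\langle x|E_{k,0}|x\rangle>0$ for $x\ne0$, we then have $S_k\cap S_{k-1}^\perp=\{0\}$, and (5) applies.

In case (A), $S_k$ is the whole space for $k>n$, so only step $n+1$ can be blocked. If $n+1<N$, every nonzero vector is visible after that step. If $n+1=N$, the jump vectors fill $x_n^\perp$, which contains a visible vector unless $x_n$ is parallel to $\psi$. This proves the lemma.

**Step 2: tuning the jumps.** Begin with a closing thread from $\psi$ that satisfies the lemma. At each step $k$ of the thread, put $x=x_{k-1}$ and $b=b^{(k)}(x)$, and choose an orthonormal basis $e^1,\dots,e^r$ of $b^\perp$. If the step is blocked, or its jump vectors all vanish, put $a^j=e^j$.

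Otherwise, the $c\in b^\perp$ with invisible jump vectors form a proper subspace. We may therefore choose the basis so that every $E_k(e^j)x$ is visible. Pick a closing thread from each of these states, and put

$$a^j=e^j+\eta_jb,\qquad 0<|\eta_j|<\delta/r.$$

For small $\eta_j$, the chosen sequence is still a closing thread from the tilted state $x'=E_k(a^j)x/\|E_k(a^j)x\|$.

Consider the trajectory that makes this jump and then follows the new thread. By Eq. (2), its Bargmann invariant contains the factor

$$\langle x'|x\rangle=\bar\eta_j\,|g|/\|E_k(a^j)x\|.$$

The earlier factors are fixed and nonzero. The later factors, including the final overlap with $\psi$, have nonzero limits as $\eta_j\to0$. The invariant thus equals $\bar\eta_jC(\eta_j)$, where $C$ is continuous and $C(0)\ne0$. Choose $\arg\eta_j$ so that $\Phi[\bar\eta_jC(0)]=\zeta$. Then take $|\eta_j|$ so small that the phase factor is at distance less than $\delta$ from $\zeta$.

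The vectors $E_k(e^j)x$ and $E_k(b)x$ are linearly independent. At most one value of $\eta_j$ therefore makes $x'$ parallel to $\psi$, and we avoid it. Now perturb the new thread so that it satisfies the lemma, while keeping the phase factor within $\delta$ of $\zeta$.

Repeat the construction along each new thread. Later choices do not change any state already chosen, and the procedure ends after finitely many stages.

**Step 3: probabilities.** At each step, the matrix $V$ with columns $c^{(k)},a^1,\dots,a^r$ is within $2\delta$ of a unitary matrix. Hence

$$1-8\delta\le\frac{VV^\dagger}{(1+2\delta)^2}\le1.$$

Divide the columns by $1+2\delta$, which changes no state. They can then be completed to a measurement by *spare* outcomes of total conditional probability at most $8\delta$. After a spare outcome, or a jump that was not tuned, continue with arbitrary measurements.

As $\delta\to0$, the initial thread tends to the reference trajectory. Its probability tends to $q$ and, if $v>0$, its phase factor tends to $\gamma_*$. If $v=0$, define $\gamma_*$ as the limit of these phase factors along a convergent subsequence.

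Any other trajectory of positive probability, with no spare outcome and no jump at a blocked step, ends by following the thread attached to its last jump. Its phase factor is thus within $\delta$ of $\zeta$.

Spare outcomes have total probability at most $8N\delta$. In case (A), there are no blocked steps. In case (B), each step has conditional jump probability at most $2h+O(\delta)$, so the mean number of threads entered is at most $1+2hN+O(N\delta)$. Each thread has at most $d-1$ blocked steps. The probability of a jump at a blocked step is therefore at most $\ell+O(\delta)$, for fixed $N$.

**Step 4: regularity.** Keep the number of outcomes of each measurement fixed. The unravelings then form a product of complex Stiefel manifolds, which is a connected real-analytic manifold.

For each $\alpha$, the product of unnormalized overlaps that defines $B^\alpha$ is analytic on this manifold. It is not identically zero, because the normalized vectors of a closing thread from $\psi$ can be assigned to the outcomes in $\alpha$. An arbitrarily small perturbation therefore makes all these products nonzero. The probabilities and the finitely many phases controlled above change continuously. Taking $\delta$ small completes the proof of Theorem 1. ∎

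For weak noise, the measurements need not be adaptive.

**Proposition.** *In the Markovian case, let $\nu=\int_0^T\sum_j\|L_j\|^2dt$. As $N\to\infty$, Theorem 1 holds for fixed unravelings with $\ell$ replaced by $8\nu^2+o(1)$.*

To show this, construct only the initial thread and its jumps, and use these measurements whatever the history. After a jump, the rest of the initial thread serves as the continuation. By (5), at all but $d-1$ steps either the jump vectors vanish, or the $e^j$ can be chosen with $f(z,e^j)\ne0$. In the latter case the final overlap is nonzero.

Put $\nu_k=\|1-E_{k,0}^\dagger E_{k,0}\|$, so that $\nu_k=O(1/N)$ and $\sum_k\nu_k\le\nu$. The zeroth component of $b$ obeys $b_0=1+O(h)$ and $1-|b_0|^2\le\nu_k/(1-h)^2$. Hence $E_k(b)=1+O(1/N)$, and the intermediate overlaps are nonzero from any state. Step 2 thus tunes all trajectories with a single jump, apart from a probability $O(1/N)$.

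For any unit vector $x$, separating the zeroth components of the $e^j$ gives

$$\Big(\sum_j\|E_k(e^j)x\|^2\Big)^{1/2}\le\sqrt{1-|b_0|^2}+\sqrt{\nu_k}\le\frac{2\sqrt{\nu_k}}{1-h}.$$

For sufficiently small $\delta$, two or more jumps therefore have probability at most $\frac12(4\nu)^2+o(1)$. Step 4 applies unchanged to fixed unravelings. ∎

## 5. Open system geometric phase

We now turn to the range of $\Gamma$. For $|Z|\le1$, let

$$D(Z)=\{\Gamma\in\mathbb C:\ |\Gamma-Z|\le1-|Z|\}.$$

Theorem 1 approximates each boundary point $q\gamma_*+(1-q)\zeta$ of $D(q\gamma_*)$. Convexity then gives the following.

**Corollary.** *In case (A), $D(q\gamma_*)\subseteq\mathcal G$. In case (B), every point of $D(q\gamma_*)$ is within $2\ell$ of $\mathcal G$.*

By Eq. (3), the radius is at least $1-\min_k\|\rho_k\|$. In the continuous limit of the Markovian case, this has three consequences.

- The average $\Gamma$ is independent of the unraveling if and only if $\rho(t)$ stays pure. For a pure path all trajectories coincide, and otherwise $1-e^{-W}>0$.
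- Mixing the unravelings of Theorem 1 approximates every phase distribution $q\,\delta_{\gamma_*}+(1-q)\mu$, where $\mu$ is any probability measure on the circle. Once the state becomes mixed, no nonconstant continuous function of $\gamma^\alpha$ has an unraveling-independent mean.
- If $q<1/2$, the disk surrounds the origin, and $\arg\Gamma$ takes every value.

Can the range be larger than the disk? For a natural class of evolutions, it cannot. Consider the *reset maps*

$$\mathcal E_k(\rho)=(1-s_k)\rho+s_k\tau_k\,\mathrm{Tr}\rho,$$

where $0\le s_k\le1$ and the $\tau_k$ are density operators.

**Theorem 2.** *For reset maps, $\mathcal G\subseteq D(qv\gamma_*)$. Moreover:*

*(i) For $N\ge2$ depolarizing maps, that is, $\tau_k=1/d$ and $s_k>0$,*

$$\mathcal G=\{\Gamma:\ |\Gamma-q|\le1-q\},\qquad q=\prod_{k=1}^N\Big(1-s_k+\frac{s_k}{d}\Big).$$

*(ii) Let $\mathcal L_t(\rho)=\kappa(t)[\tau(t)\mathrm{Tr}\rho-\rho]$, and suppose that the solution of Eq. (4) returns to the ray of $\psi$ at time $T$. Then $\mathcal G$ converges in Hausdorff distance to $D(e^{-W}\langle\psi|u(T)\rangle)$ as $N\to\infty$.*

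To prove this, put $K_k=1-s_k+s_k\tau_k$. For every unit vector $x$, we have $\mathcal E_k(P_x)x=K_kx$. The vector $\phi_k=P_k\cdots P_1\psi$ is a multiple of the current state, so Eq. (1) yields

$$\mathsf M[\phi_k\mid\text{earlier outcomes}]=\mathcal E_k(P_{k-1})\phi_{k-1}=K_k\phi_{k-1}.$$

Hence $Z=\sum_\alpha p_\alpha B^\alpha=\langle\psi|K_N\cdots K_1|\psi\rangle$ is the same for all unravelings, regular or not. With exactly orthogonal jumps, only the reference trajectory contributes, so $Z=qv\gamma_*$. Since $|B^\alpha|\le1$, every regular unraveling satisfies

$$|\Gamma-Z|=\Big|\sum_\alpha p_\alpha(1-|B^\alpha|)\gamma^\alpha\Big|\le1-\sum_\alpha p_\alpha|B^\alpha|\le1-|Z|.$$

In (i), condition (A) holds and $u_k=\psi$, so that $v=\gamma_*=1$. In (ii), the propagators are reset maps and $v\to1$. In both cases, the corollary gives the opposite inclusion. ∎

Any smooth loop can be realized in (ii). Take a parallel transported lift $u(t)$ and a constant $\kappa>2\max\|\dot u\|$. Define

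$$\tau=P_\xi,\qquad\xi=\cos\theta\,u+\frac{\dot u}{\kappa\cos\theta},\qquad\kappa\sin2\theta=2\|\dot u\|,\qquad0\le\theta<\frac\pi4.$$

Substitution verifies Eq. (4), with $w=\frac12\big(\kappa-\sqrt{\kappa^2-4\|\dot u\|^2}\big)$. Here $\gamma_*$ is the geometric phase factor of the loop. Large $\kappa$ makes $W$ arbitrarily small, while added depolarization raises $W$ by any amount without changing $u$.

Thus the disk in the corollary cannot be enlarged for any pair $(q,\gamma_*)$ with $0<q<1$. The threshold $q=1/2$ is also sharp. For these evolutions with $q>1/2$, the largest deviation of $\arg\Gamma$ from $\arg\gamma_*$ is exactly $\arcsin[(1-q)/q]$.

For arbitrary Hamiltonians and Lindblad operators, the disk still gives the right order of magnitude. Put

$$\lambda(t)=\max_{\|x\|=1}\|\mathcal L_t(P_x)\|,\qquad\Lambda=\int_0^T\lambda\,dt.$$

**Theorem 3.** *In the Markovian case, write $\langle\psi|u(T)\rangle=v\gamma_*$ and assume $v>0$. As $N\to\infty$,*

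$$2(1-e^{-W})-o(1)\ \le\ \max_{\Gamma\in\mathcal G}|\Gamma-\gamma_*|\ \le\ \frac{17(1+4\Lambda)^2}{v^2}\,W+o(1).$$

The lower bound is Theorem 1 with $\zeta=-\gamma_*$. For the upper bound, take any regular unraveling and define

$$m_k=\mathsf M[\phi_k],\qquad A_k=\langle u(t_k)|m_k\rangle,\qquad X=\max_k|1-A_k|,$$

where $t_k=k\Delta t$ and $\Delta t=T/N$. We suppress the index $k$ and write $Q=1-P_u$.

Since $\|\phi\|\le1$, we have $\mathsf M\|\phi-u\|^2\le2X$. By Eq. (3), $\rho=e^{-W}P_u+(1-e^{-W})\rho'$ for some state $\rho'$. For pure $P$, we have $\|P-P_u\|_1^2=4\|QP\|^2=4\,\mathrm{Tr}\,QP$. Consequently,

$$\mathsf M\|P-P_u\|_1^2=4\,\mathsf M\|QP\|^2\le4W,\qquad\|\rho-P_u\|_1\le2W,\qquad\|Q\rho u\|\le W/2.$$

The identity $\phi=P\phi$ gives $m=\rho u+\mathsf M[P(\phi-u)]$. The Cauchy–Schwarz inequality then yields

$$\|Qm\|\le W/2+\sqrt{2WX}.\tag{6}$$

By Eq. (1), $m_{k+1}=m_k+\Delta t\,\mathsf M[\mathcal L(P)\phi]+o(\Delta t)$, uniformly in $k$ and in the unraveling. Using Eq. (4), we obtain

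$$\begin{aligned}\frac{A_{k+1}-A_k}{\Delta t}={}&2\langle\dot u|Qm\rangle-wA_k+\langle u|\mathcal L(\rho-P_u)|u\rangle\\&+\mathsf M\langle u|\mathcal L(P-P_u)|\phi-u\rangle+o(1).\end{aligned}$$

Now $\|\dot u\|\le\lambda$, and $\|\mathcal L(R)\|\le\lambda\|R\|_1$ for Hermitian $R$. The right-hand side therefore has modulus at most $w+3\lambda W+4\lambda\sqrt{2WX}+o(1)$. Summing from $A_0=1$ gives

$$X\le(1+3\Lambda)W+4\Lambda\sqrt{2WX}+o(1).$$

Since $4\Lambda\sqrt{2WX}\le X/2+16\Lambda^2W$, it follows that

$$X\le Y+o(1),\qquad Y=2(1+4\Lambda)^2W.$$

Together with Eq. (6), this gives $\|m_N-u(T)\|\le\frac94Y+o(1)$.

Finally, write $\gamma^\alpha=\gamma_*\Phi[1+z]$, where $z=\langle\psi|\phi_N-u(T)\rangle/(v\gamma_*)$. If $1+z=\varrho e^{i\vartheta}$, then $|1-\varrho|\le|z|$, $|\sin\vartheta|\le|z|$ and $1-\cos\vartheta\le2|z|^2$. Hence

$$|\Phi[1+z]-1-i\,\mathrm{Im}\,z|=|\cos\vartheta-1+i(1-\varrho)\sin\vartheta|\le3|z|^2.$$

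Averaging gives

$$|\Gamma-\gamma_*|\le|\mathsf M z|+3\,\mathsf M|z|^2\le\frac{9Y}{4v}+\frac{6Y}{v^2}+o(1).$$

Since $v\le1$, this implies the stated bound. ∎

The theorem also controls the spread of the individual phases, because $\mathsf M|\gamma^\alpha-\gamma_*|^2\le2|\Gamma-\gamma_*|$.

As an example, take the precessing qubit of [3, 5, 7], with $H\propto\sigma_z$, $L=\sqrt\kappa\,\sigma_z$, and initial polar angle $\theta_0\ne0,\pi$. Over one period, $W=\kappa T\sin^2\theta_0+O(\kappa^2)$. The ambiguity of $\Gamma$ is therefore exactly of first order in $\kappa$. By the proposition, this is so already for the fixed unravelings of [4].

## 6. Conclusions

We have measured the ambiguity of the trajectory-averaged geometric phase pointed out in [4]. It is governed by the probability $1-q$ of an orthogonal jump, a quantity fixed by the master equation and the initial state. This much probability can always be steered to arbitrary phases. For depolarizing noise and for loops driven by resetting, the resulting disk is the whole range. For general Markovian evolutions with $v>0$, the size of the range is of order $1-q$ when $\Lambda$ and $1/v$ are bounded.

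The robustness arguments of the trajectory approach thus have a precise scope. All observers agree on the averaged phase factor up to terms linear in the noise, and the linear term is ambiguous whenever the noise mixes the state at that order.

Our extremal unravelings use nearly orthogonal jumps. In the interferometric scheme of [4], the corresponding fringes lose visibility as the approximation is refined. The range under a lower bound on the visibility remains open. So do the exact shape of $\mathcal G$ for general Hamiltonians, and the corresponding problem for the Uhlmann holonomies of nonpure trajectories.
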